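# Optimal CNOT Costs of Boolean-Phase and Standard SWAP Networks

Claude

*Autonomous unpublished manuscript*

*Abstract*—The *p*-SWAP gate exchanges two neighboring qubits, up to phases, with two CNOT gates. We determine how far this saving extends when arbitrary one-qubit gates are free. With full connectivity, a permutation of $n$ qubits with $c$ cycles costs exactly $2(n-c)$ CNOT gates up to phases, and exactly $3(n-c)$ without phase changes. The second statement was known for Clifford circuits and was open for general circuits, even on three qubits. On any coupling graph, swapping two qubits at distance $d\ge3$ up to phases costs exactly $4d-4$ CNOT gates, which is less than a chain of *p*-SWAP gates. For the standard SWAP at distance $d\ge3$, we lower the best known count from $6d-4$ to $6d-6$ and prove a lower bound of $6d-9$. At distance two, the exact costs are five and seven. We also give a native-gate *p*-SWAP circuit whose transpilation quantum cost is 15, compared with the 29 previously reported.

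## I. Introduction

A standard SWAP gate exchanges the states of two qubits and takes three CNOT gates. Networks of SWAP gates reorder registers and bring distant qubits together on processors with limited connectivity, so their CNOT count is a basic overhead of compilation.

Al-Bayaty, Chen, Bleiler, and Perkowski [1] proposed the *p*-SWAP gate for applications in which basis states may acquire phases. It uses two CNOT gates and is equivalent, up to one-qubit gates, to the *i*SWAP gate [2]. Their analysis concerns one pair of neighboring qubits.

The goal of this paper is to find the lowest possible cost in two larger settings.

- *Permutations:* any number of qubits are rearranged, and any two qubits may interact.
- *Long-range swaps:* two qubits at distance $d$ in a coupling graph are exchanged, and only neighbors may interact.

Earlier work established that: (i) one SWAP needs three CNOT gates, even with arbitrary one-qubit gates [3]; (ii) a permutation of $n$ qubits with $c$ cycles needs $3(n-c)$ gates in a circuit of CNOT gates only, as conjectured by Bataille [4] and proved by Bu, Fan, and Joo [5]; (iii) the same bound holds for Clifford circuits, as proved by Jørgensen [6, Theorem 5.1]; (iv) a long-range SWAP can be built from $6d-3$ CNOT gates [7], which Lizzio Bosco *et al.* [8] reduced to $6d-4$ for $d\ge2$ and conjectured to be optimal for CNOT-only circuits; and (v) two-CNOT exchanges suffice to route a qubit to and from a gate that is diagonal on it [9].

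However, the bounds in [5, 6] do not cover non-Clifford rotations. Jørgensen gives a counterexample to an earlier claim bearing on this case and lists the $3(n-c)$ bound with arbitrary one-qubit gates as open for $n>2$ [6]. The conjecture in [8] rests on computer searches of small graphs.

In this paper, we solve the open problem of [6] as one case of an exact trade-off between CNOT count and residual phases (Theorem 1). We then construct optimal long-range Boolean-Phase swaps, and long-range standard SWAP gates that are cheaper than those of [8] and within three gates of optimal (Theorem 2). All results are derived analytically.

## II. Methods

This section fixes the circuit model, develops three tools for lower bounds, and presents the new circuits.

### A. The Circuit Model

A circuit acts on $n$ wires, each carrying an arbitrary input. There are no measurements, and global phases are ignored. For a permutation $\sigma$, the unitary $P_\sigma$ moves the state of wire $j$ to wire $\sigma(j)$. Fixed points count as cycles, so borrowed qubits that must be restored are included.

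A *Boolean-Phase realization* of $\sigma$ is a unitary $U=DP_\sigma$ with $D$ diagonal. Equivalently,

$$UZ_jU^\dagger=Z_{\sigma(j)}\quad\text{for all } j, \tag{1}$$

since (1) says that $UP_\sigma^\dagger$ commutes with every $Z_j$. Products of such realizations are again such realizations. The *p*-SWAP gates of [1] are $F=\mathrm{CZ}\cdot\mathrm{SWAP}$ followed by an RZ gate on each wire.

A *controlled gate* is a two-qubit gate that is diagonal up to one-qubit gates before and after it. Examples are CNOT, CZ, ECR, and controlled rotations by any angle. Our lower bounds count arbitrary controlled gates. Our constructions use only gates equivalent to one CNOT.

A circuit with $N$ controlled gates can be written as $U_0=L_0$ and $U_t=L_tG_tU_{t-1}$ for $1\le t\le N$. Here each $G_t$ is a diagonal two-qubit gate and each $L_t$ is a layer of one-qubit gates. The layers $L_t$ affect none of the properties tracked below, so we omit them from formulas.

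A diagonal gate on wires $a,b$ has the form $G=\sum_{y\in\{0,1\}}g_y\otimes|y\rangle\langle y|_b$, where $g_0,g_1$ are unitaries on $a$. If an operator $O$ acts trivially on $b$, then

$$GOG^\dagger=\sum_y g_yOg_y^\dagger\otimes|y\rangle\langle y|_b. \tag{2}$$

The same holds with $a$ and $b$ exchanged.

### B. Link, Middle, and Cut Gates

The plan of counting link, middle, and cut gates separately is due to Bu, Fan, and Joo [5], and is also used in [6]. Those works rely on binary representations of circuits. We define the three classes through tensor factors.

Give each wire $j$ a reference qubit $j'$, and form the $2n$-qubit state

$$|U\rangle=2^{-n/2}\sum_x|x\rangle_{\rm ref}\otimes U|x\rangle .$$

A set $T$ of qubits *splits off* a pure state if the state is a product across $T$ and its complement. Such sets are closed under complements. They are also closed under intersections: if $T$ and $T'$ split off, the reduced state on $T$ is pure and is a product across $T\cap T'$ and $T\setminus T'$. The minimal nonempty sets that split off therefore partition the qubits. We call them *blocks*. The blocks of $|U_0\rangle$ are the $n$ pairs $\{j,j'\}$.

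**Lemma 1.** *Let a diagonal gate $G$ act on wires $a\in A$ and $b\in B$, where $A\ne B$ are blocks of $|U\rangle$. Then $G$ either leaves the partition into blocks unchanged or replaces $A$ and $B$ by $A\cup B$.*

*Proof.* The other blocks are unaffected. Write $|U\rangle=|\alpha\rangle_A|\beta\rangle_B|\gamma\rangle$. Choose $y$ so that $\Pi=|y\rangle\langle y|_b$ does not annihilate $|\beta\rangle$. Then

$$\Pi|GU\rangle=g_y|\alpha\rangle\otimes\Pi|\beta\rangle\otimes|\gamma\rangle\neq0 .$$

Suppose $T$ splits off $|GU\rangle$. Since $\Pi$ acts on one qubit, $T$ also splits off this vector. Hence $T\cap A$ splits off $g_y|\alpha\rangle$, and therefore $|\alpha\rangle$. Since $A$ is a block, $T\cap A$ is empty or equal to $A$. Thus $A$ lies within one block of $|GU\rangle$. By symmetry, so does $B$. ∎

We call a gate

- a *link* if its wires are in different blocks before it and in the same block after it;
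- a *cut* if its wires are in the same block before it and in different blocks after it;
- a *middle gate* if its wires are in the same block both before and after it.

These classes are disjoint. By Lemma 1, applied to $G$ and to $G^\dagger$, a link merges exactly two blocks and a cut divides one block into exactly two. Every other gate preserves the partition. For a middle gate, this holds because the blocks that avoid its wires are common to both states.

Write $\hat X_j=UX_jU^\dagger$, and define $\hat Y_j,\hat Z_j$ in the same way.

**Lemma 2.** *Suppose wires $a,b$ lie in different blocks of $|U\rangle$. For each $j$, the operators $\hat X_j,\hat Y_j,\hat Z_j$ all act trivially on $a$, or all act trivially on $b$.*

*Proof.* One of the two blocks, say the block $B$ of $b$, does not contain $j'$. The factorization of $|U\rangle$ across $B$ gives $U=V\otimes W$. Here $W$ maps the inputs whose references lie in $B$ to the wires in $B$, and $V$ maps the other inputs, including $j$, to the other wires. From $UU^\dagger=I$ we get $WW^\dagger\propto I$. Hence $UO_jU^\dagger\propto VO_jV^\dagger\otimes I$ for every operator $O_j$ on input $j$. ∎

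### C. A Handedness Invariant

Counting middle gates requires a quantity that the other gates cannot change. Transposition fixes $X$ and $Z$ and negates $Y$, so it reverses the handedness of the Bloch sphere. For a set $S$ of wires, let $\mathsf T_S$ denote partial transposition on $S$, and define

$$\chi_{S,j}(U)=\frac{1}{2^n\,i}\operatorname{tr}\!\left[\hat X_j^{\mathsf T_S}\,\hat Y_j^{\mathsf T_S}\,\hat Z_j^{\mathsf T_S}\right].$$

Cubic traces of partial transposes are familiar from entanglement detection [10]. Here such a trace records on which side of $S$ qubit $j$ is located.

**Lemma 3.** *For all $S$ and $j$:*

*(a) $\chi_{S,j}$ is unchanged by any gate acting entirely inside $S$ or entirely outside $S$.*

*(b) $\chi_{S,j}$ is unchanged by every diagonal two-qubit gate that is not a middle gate.*

*(c) For every diagonal unitary $D$, $\chi_{S,j}(DP_\sigma)$ equals $-1$ if $\sigma(j)\in S$ and $+1$ otherwise.*

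*Proof.* (a) Let $V$ act on $S$ and $W$ on its complement. Conjugating $O$ by $V\otimes W$ conjugates $O^{\mathsf T_S}$ by the unitary $\bar V\otimes W$. All three factors are conjugated alike, so the trace is unchanged.

(b) The wires of $G$ are in different blocks before it or after it. Replacing $(U,G)$ by $(GU,G^\dagger)$ if needed, assume the former. By Lemma 2, we may name the wires so that all three operators act trivially on $b$. Then (2) applies to each of them. The projectors $|y\rangle\langle y|_b$ are mutually orthogonal and are fixed by transposition. Multiplying the three sums and taking the trace gives

$$\chi_{S,j}(GU)=\tfrac12\chi_{S,j}(g_0U)+\tfrac12\chi_{S,j}(g_1U).$$

Each $g_y$ is a one-qubit gate, so by (a) the right side equals $\chi_{S,j}(U)$.

(c) For $D=I$, this follows from $XYZ=iI$ and $X^{\mathsf T}Y^{\mathsf T}Z^{\mathsf T}=-iI$. In general, write $D=\sum_y g_y\otimes|y\rangle\langle y|$, where $g_y$ acts on wire $\sigma(j)$ and $y$ ranges over the basis states of the other wires. The calculation in (b) shows that $\chi_{S,j}(DP_\sigma)$ is the average of the numbers $\chi_{S,j}(g_yP_\sigma)$. By (a), each equals $\chi_{S,j}(P_\sigma)$. ∎

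### D. Gates Along a Route

A gate *crosses* a set $S$ if exactly one of its two wires lies in $S$. Crossing gates were counted in [7] for CNOT circuits on a line. The next lemma applies to general circuits and also records the time order of the crossings.

**Lemma 4.** *Let $S_1\subset\dots\subset S_d$ be sets of wires with $u\in S_1$ and $v\notin S_d$. Suppose each gate of a circuit for $U$ crosses at most one of these sets.*

*(a) If $UZ_uU^\dagger=Z_v$, then for each $k$ there are times $f_k<l_k$ whose gates cross $S_k$.*

*(b) If $U$ maps $X_u,Y_u,Z_u$ to $X_v,Y_v,Z_v$ by conjugation, then for each $k$ there are times $f_k<h_k<l_k$ whose gates cross $S_k$.*

*In both cases, each of these sequences of times is strictly increasing in $k$.*

*Proof.* We track $O(t)=U_tOU_t^\dagger$, for $O=Z_u$ in (a) and for $O\in\{X_u,Y_u,Z_u\}$ in (b). Let $\Omega_t$ be the set of wires on which some tracked operator acts nontrivially. Thus $\Omega_0=\{u\}$ and $\Omega_N=\{v\}$.

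Only the two wires of a gate can enter or leave $\Omega$ at that gate. Moreover:

(∗) If one wire of gate $t$ enters or leaves $\Omega$, then the other wire belongs to both $\Omega_{t-1}$ and $\Omega_t$.

Indeed, suppose $b$ enters. Then $a\in\Omega_{t-1}$, since otherwise the gate commutes with all tracked operators. If $O$ is nontrivial on $a$, so is $g_0Og_0^\dagger$, and (2) gives $a\in\Omega_t$. The case of leaving follows by inverting the gate.

*First crossings.* Let $f_k$ be the first $t$ with $\Omega_t\not\subseteq S_k$. At this gate a wire outside $S_k$ enters. By (∗), its partner lies in $\Omega_{f_k-1}\subseteq S_k$, so the gate crosses $S_k$. For $k<d$, the gate does not cross $S_{k+1}$. Hence $\Omega_{f_k}\subseteq S_{k+1}$ and $f_k<f_{k+1}$.

*Last crossings.* Let $l_k$ be the last $t$ with $\Omega_{t-1}\cap S_k\neq\emptyset$. At this gate a wire of $S_k$ leaves. By (∗), its partner lies in $\Omega_{l_k}$ and hence outside $S_k$, so the gate crosses $S_k$. For $k<d$, the partner lies in $S_{k+1}$, which gives $l_k<l_{k+1}$. By (∗), $\Omega_{f_k}$ still meets $S_k$, so $f_k<l_k$. This proves (a).

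*Intermediate crossings.* In case (b), let $h_k$ be the first $t$ at which the partial trace $\operatorname{tr}_{S_k}O(t)$ is nonzero for some tracked $O$. These partial traces are zero at $t=0$ and nonzero at $t=N$. A gate that does not cross $S_k$ preserves or conjugates them, so gate $h_k$ crosses $S_k$. A nonzero trace over $S_{k+1}$ requires a nonzero trace over $S_k$, so $h_k\le h_{k+1}$. The inequality is strict because no gate crosses both sets.

Before time $f_k$, each tracked operator is traceless and supported in $S_k$. By (2), its partial trace is still zero at time $f_k$. Hence $f_k<h_k$.

Finally, write gate $l_k$ as $\sum_y|y\rangle\langle y|_a\otimes g_y$, with $a\in S_k$ and with $g_y$ acting on the other wire. The operators $O'=O(l_k)$ act trivially on $S_k$. Applying (2) to the inverse gate gives

$$\operatorname{tr}_{S_k}O(l_k-1)=2^{|S_k|-1}\left(g_0^\dagger O'g_0+g_1^\dagger O'g_1\right).$$

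If this vanished for all three operators, the unitary $g_1g_0^\dagger$ would anticommute with $X'$, $Y'$, and $Z'$. This is impossible, since an operator that anticommutes with $X'$ and $Y'$ commutes with $X'Y'=iZ'$. Hence $h_k<l_k$. ∎

### E. Circuit Design of the Long-Range Swaps

For Pauli operators $P,Q$, define the gate

$$[P_aQ_b]=\tfrac12(I+P_a+Q_b-P_aQ_b).$$

It is a CZ gate conjugated by one-qubit Clifford gates, so it costs one CNOT. Up to a phase, conjugation by this gate multiplies a Pauli string

- by $Q_b$, if the string's letter on $a$ anticommutes with $P$; and
- by $P_a$, if the string's letter on $b$ anticommutes with $Q$.

Table I defines four circuits on the line $0,1,\dots,d$. They pass short Pauli strings along the line, in the spirit of Raussendorf's mirror circuit [11].

TABLE I. THE FOUR CORE CIRCUITS, WITH LAYERS IN TIME ORDER

| Circuit | Layers | CNOT gates |
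|---|---|---|
| $K_2$ | $[Z_0Z_1]$; $[X_1Z_2]$; $[X_0Y_1]$; $[Z_1X_2]$; $[Y_0X_1]$ | 5 |
| $M_2$ | first four layers of $K_2$; $[Z_0X_1]$; $[Y_1Z_2]$; $[X_0Z_1]$ | 7 |
| $K_3$ | $[Z_0Z_1][Z_2Z_3]$; $[X_1X_2]$; $[X_0Y_1][Y_2X_3]$; $[Z_1Z_2]$; $[Y_0X_1][X_2Y_3]$ | 8 |
| $M_3$ | first four layers of $K_3$; $[Z_0X_1][X_2Z_3]$; $[Y_1Y_2]$; $[X_0Z_1][Z_2X_3]$; $[Y_1Y_2]$ | 12 |

**Lemma 5.** *Let $d\in\{2,3\}$. Up to one-qubit Clifford gates, $K_d$ is a Boolean-Phase realization of the transposition $(0\ d)$, and $M_d$ is the standard SWAP of wires $0$ and $d$.*

*Proof.* Table II follows from the conjugation rule. The circuits $K_3$ and $M_3$ are symmetric under reflection of the line, so the mirror images of their rows also hold.

TABLE II. PAULI STRINGS AFTER EACH LAYER, UP TO SIGN (WIRE 0 IS LEFTMOST)

| Circuit | Input | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
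| $K_2$ | XII | XZI | XZZ | IZZ | IIZ | IIZ | | | |
| | IXI | ZXI | ZXI | YZI | YZI | IZI | | | |
| | IIX | IIX | IXX | XXX | XXI | XII | | | |
| $M_2$ | XII | XZI | XZZ | IZZ | IIZ | IIZ | IIZ | IIZ | |
| | ZII | ZII | ZII | ZYI | ZYX | IYX | IIX | IIX | |
| | IIX | IIX | IXX | XXX | XXI | XII | XII | XII | |
| | IIZ | IIZ | IIZ | IIZ | IZZ | ZZZ | ZZI | ZII | |
| $K_3$ | XIII | XZII | XZXI | IZXX | IIXX | IIIX | | | |
| | IXII | ZXII | ZXII | YZII | YZII | IZII | | | |
| $M_3$ | XIII | XZII | XZXI | IZXX | IIXX | IIIX | IIIX | IIIX | IIIX |
| | ZIII | ZIII | ZIII | ZYII | ZYZI | IYZZ | IIZZ | IIIZ | IIIZ |
| | IXII | ZXII | ZXII | YZII | YZII | XYII | XYII | IYII | IYII |
| | IZII | IZII | IZXI | XZXX | XIXX | XXIX | XXYX | IXYI | IXII |

Let $\sigma=(0\ d)$. The circuit $K_d$ maps each $X_j$ to a signed Pauli operator on wire $\sigma(j)$. Hadamard gates before it and suitable one-qubit Clifford gates after it therefore give (1).

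The circuit $M_d$ maps both $X_j$ and $Z_j$ to signed Pauli operators on wire $\sigma(j)$. For wire 1 of $M_2$, this follows because its images must commute with all operators on wires 0 and 2. Final one-qubit Clifford gates turn the images into $X_{\sigma(j)}$ and $Z_{\sigma(j)}$, which gives $P_\sigma$. ∎

## III. Results

We first treat permutations with full connectivity. For a diagonal unitary $D$, let $\kappa(D)$ be the largest number of parts in a partition of the wires over which $D$ is a tensor product. Thus $\kappa(I)=n$, and a smaller $\kappa$ means that the phases couple more qubits.

**Theorem 1.** *Let $\sigma$ be a permutation of $n$ wires with $c$ cycles, and let $D$ be a diagonal unitary with $\kappa(D)=\kappa$. Every circuit of one-qubit gates and controlled gates for $DP_\sigma$ has at least*

$$2(n-c)+|\kappa-c|$$

*controlled gates. For every $\sigma$ and every $\kappa\in\{1,\dots,n\}$, some such $D$ attains this bound with CNOT gates. In particular:*

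*(a) The cheapest Boolean-Phase realization of $\sigma$ costs exactly $2(n-c)$ CNOT gates.*

*(b) $P_\sigma$ costs exactly $3(n-c)$ CNOT gates.*

*Proof.* Regard each class of gates as the edge set of a graph on the $n$ wires.

*Middle gates.* Let $S$ be a connected component of the graph of middle gates. No middle gate crosses $S$, so Lemma 3(a, b) shows that every $\chi_{S,j}$ is constant throughout the circuit. By Lemma 3(c), its initial value is $-1$ exactly when $j\in S$, and its final value is $-1$ exactly when $\sigma(j)\in S$. Hence $\sigma(S)=S$. The graph thus has at most $c$ components, so there are at least $n-c$ middle gates.

*Links.* Suppose the graph of links has $r$ components, so that there are at least $n-r$ links. Each component, together with its reference qubits, is initially a union of blocks. It remains one, because only links merge blocks. Therefore $DP_\sigma$ is a tensor product over the $r$ components. By (1), $\sigma$ preserves each component. Then $P_\sigma$, and hence $D$, is also a tensor product over them. Consequently, $r\le\min(c,\kappa)$.

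*Cuts.* Each tensor factor of $D$ acts on a set $Q$ of wires. This set, together with the references of $\sigma^{-1}(Q)$, splits off $|DP_\sigma\rangle$. The number of blocks therefore starts at $n$ and ends at no less than $\kappa$. Thus

$$n-\#\text{links}+\#\text{cuts}\ge\kappa,$$

and there are at least $\kappa-r$ cuts.

The three classes are disjoint, so

$$N\ge(n-c)+(n-r)+(\kappa-r)\ge 2n-c+\kappa-2\min(c,\kappa)=2(n-c)+|\kappa-c| .$$

*Attainment.* Realize each cycle $(w_1\,w_2\cdots w_\ell)$ by exchanging the wire pairs $(w_\ell,w_{\ell-1}),\dots,(w_2,w_1)$ in this order. This takes $n-c$ exchanges in total. Using $F$ in place of SWAP on $(w_i,w_{i-1})$ saves one CNOT and contributes a CZ gate on $\{w_1,w_i\}$ to $D$. These pairs form a forest of $c$ stars.

If $\kappa\ge c$, use $F$ for exactly $n-\kappa$ exchanges. If $\kappa<c$, use $F$ for all exchanges, and append $c-\kappa$ CZ gates that each join two different trees. In both cases, the cost is $2(n-c)+|\kappa-c|$, and $D$ is the product of CZ gates over a forest with $\kappa$ components. Such a product factors across a set exactly when no edge crosses that set, so $\kappa(D)=\kappa$.

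Taking $\kappa=c$ gives (a). Taking $\kappa=n$, for which the construction has $D=I$, gives (b). ∎

Part (b) answers the open problem of [6]. It cannot be extended to ancillas initialized to $|0\rangle$. Moving a qubit into such a wire takes only two CNOT gates [12], so one such ancilla realizes an $n$-cycle with $2n+2$ gates. This is less than $3(n-1)$ for $n\ge6$.

Part (a) shows that networks of *p*-SWAP gates are optimal with full connectivity. With limited connectivity, a chain of them can be improved.

**Theorem 2.** *Let $u,v$ be wires at distance $d\ge1$ in any coupling graph. Allow controlled gates only on edges, and allow arbitrary one-qubit gates.*

*(a) The cheapest Boolean-Phase realization of $(u\ v)$ costs exactly $\max(3d-1,\,4d-4)$ CNOT gates. This is $2$ for $d=1$, $5$ for $d=2$, and $4d-4$ for $d\ge3$.*

*(b) The standard SWAP of $u$ and $v$ needs at least $\max(4d-1,\,6d-9)$ controlled gates. It can be realized with $7$ CNOT gates for $d=2$, which is optimal, and with $6d-6$ for $d\ge3$.*

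*Proof.* Put $m=2$ in (a) and $m=3$ in (b). For $1\le k\le d$, let $S_k$ be the set of wires at distance less than $k$ from $u$. Each edge crosses at most one $S_k$.

Lemma 4 gives times $R_1(k)<\dots<R_m(k)$ whose gates cross $S_k$, with every $R_i$ strictly increasing in $k$. Apply the lemma again from $v$ to $u$, using the complements of the $S_k$ in reverse order. This gives times $R'_1(k)<\dots<R'_m(k)$ whose gates cross $S_k$, with every $R'_j$ strictly decreasing in $k$.

Let $z_k$ be the number of pairs $(i,j)$ with $R_i(k)=R'_j(k)$. At least $2m-z_k$ distinct gates cross $S_k$. We bound $\sum_k z_k$ in two ways.

- A strictly increasing sequence and a strictly decreasing sequence agree for at most one $k$. Hence $\sum_kz_k\le m^2$.
- Always $z_k\le m$. Equality forces $R_1(k)=R'_1(k)$, which happens for at most one $k$. Hence $\sum_kz_k\le(m-1)d+1$.

Therefore

$$N\ge 2md-\min\{m^2,\ (m-1)d+1\},$$

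which gives both lower bounds.

For the upper bounds, work on a shortest path $0,1,\dots,d$. The case $d=1$ of (a) is the *p*-SWAP gate, and Lemma 5 covers $d=2,3$. For $d>3$, use the recursion $(0\ d)=(0\ 1)(1\ d)(0\ 1)$, as in [8]. Each step adds two *p*-SWAP gates in (a), or four CNOT gates. It adds two standard SWAP gates in (b), or six CNOT gates. ∎

Our circuits use one-qubit Clifford gates, so they do not refute the conjecture of [8] for CNOT-only circuits. The lower bound does apply to those circuits, and it proves that conjecture to within five gates. Table III collects the counts.

TABLE III. SUMMARY OF CNOT COUNTS

| Task | Earlier work | This paper (arbitrary one-qubit gates) |
|---|---|---|
| Permutation | $3(n-c)$, optimal among Clifford circuits [6] | exactly $3(n-c)$ |
| Boolean-Phase permutation | at most $2(n-c)$, by composing [1] | exactly $2(n-c)$ |
| Boolean-Phase swap, $d=2$ | at most $6$, by composing [1] | exactly $5$ |
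| Boolean-Phase swap, $d\ge3$ | at most $4d-2$, by composing [1] | exactly $4d-4$ |
| Standard SWAP, $d=2$ | at most $8$ [8] | exactly $7$ |
| Standard SWAP, $d\ge3$ | at most $6d-4$ [8] | between $6d-9$ and $6d-6$ |

Finally, we consider the transpilation quantum cost (TQC) used in [1]. It is the sum of the number $N_1$ of native one-qubit gates, the number $N_2$ of ECR gates, and the depth. The gate $\mathrm{ECR}=(X_0-Y_0X_1)/\sqrt2$ acts by conjugation as

$$X_0\leftrightarrow-Y_0X_1,\quad Y_0\leftrightarrow-X_0X_1,\quad Z_1\leftrightarrow Z_0Y_1,\quad Y_1\leftrightarrow-Z_0Z_1,\quad X_1\mapsto X_1 .$$

Consider the following seven layers, in time order, with both ECR gates in the same direction:

$$\sqrt X_0;\quad \mathrm{ECR};\quad \mathrm{RZ}_0(\tfrac\pi2)\,\mathrm{RZ}_1(\tfrac\pi2);\quad \sqrt X_0;\quad \mathrm{ECR};\quad \mathrm{RZ}_0(-\tfrac\pi2);\quad \sqrt X_0. \tag{3}$$

The gate $\sqrt X$ sends $Y\mapsto Z\mapsto-Y$, and $\mathrm{RZ}(\pi/2)$ sends $X\mapsto Y\mapsto-X$. Layer by layer, with signs,

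$$\begin{aligned}
ZI&\to -YI\to XX\to YY\to ZY\to IZ\to IZ\to IZ,\\
IZ&\to IZ\to ZY\to -ZX\to YX\to -XI\to YI\to ZI,\\
XI&\to XI\to -YX\to XY\to XY\to XY\to -YY\to -ZY,\\
IX&\to IX\to IX\to IY\to IY\to -ZZ\to -ZZ\to YZ .
\end{aligned}$$

Hence (3) equals $\mathrm{RZ}_0(\pi/2)\,\mathrm{RZ}_1(-\pi/2)\,F$, which is a *p*-SWAP gate. One further RZ gate on each wire gives every phase selection of [1]. Table IV compares the counts read from (3) with the transpiler output reported in [1].

TABLE IV. NATIVE-GATE COSTS OF THE *P*-SWAP GATE

| Circuit | $N_1$ | $N_2$ | Depth | TQC |
|---|---|---|---|---|
| Reported in [1] | 16 | 2 | 11 | 29 |
| Circuit (3) with phase selection | 8 | 2 | 8 | **18** |
| Circuit (3) | 6 | 2 | 7 | **15** |

## IV. Conclusion

With full connectivity and arbitrary one-qubit gates, a permutation costs exactly $2(n-c)$ CNOT gates up to phases and exactly $3(n-c)$ without phase changes. Between these values, each saved CNOT gate lowers the largest possible number of tensor factors of the residual phase by one. The proof uses tensor blocks and a handedness invariant, which is why it applies beyond Clifford circuits.

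On every coupling graph, including heavy-hexagonal layouts, the cost of a long-range Boolean-Phase swap is now known exactly. The cost of the long-range standard SWAP is known exactly for $d\le2$. For $d\ge3$, a gap of at most three gates remains open.
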